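# The sphere-packing bound for asymmetric Lee distance codes, by translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabrys, Kiah and Milenkovic bounded the size of codes in the asymmetric Lee distance using an enumeration of balls, fractional transversals of a hypergraph, and a symmetry reduction of a linear program. We prove their bound for all parameters in two short paragraphs. The key observation is that, up to the order of coordinates, a ball translates into any ball of the same radius whose centre has at least the same weight. This also closes a gap in the original proof and gives a slightly stronger bound.

## 1. The theorem and its history

Let $\Sigma=\mathbb F_2^2$. Call the letters $00,11$ *pure* and the letters $01,10$ *mixed*. For $\lambda>0$, the *asymmetric Lee distance* between distinct letters is
$$
d(01,10)=\lambda,\qquad d(\text{pure},\text{mixed})=1+\lambda,\qquad d(00,11)=2+2\lambda .
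$$
This is a metric, because every triangle has two sides of length $1+\lambda$ and a third of length at most $2+2\lambda$. Extend $d$ to $\Sigma^n$ by summing over coordinates.

The *weight* $w(x)$ of a word is its number of mixed letters. There are $N_i=2^n\binom ni$ words of weight $i$. Let $A_\lambda(n,D)$ be the largest size of a code $C\subseteq\Sigma^n$ with minimum distance at least $D$. Fix positive integers $n,r$ and put
$$
B(x)=\{y\in\Sigma^n: d(x,y)\le r\},\qquad \mu=\lfloor r/(1+\lambda)\rfloor .
$$

**Theorem 1** ([1, Theorem 7]). *The size of $B(x)$ depends only on $w(x)$. Write it as $V(w(x))$, and put $V(i)=V(0)$ for $i<0$. Then*
$$
A_\lambda(n,2r+1)\le 2^n\sum_{i=0}^n\frac{\binom ni}{V(i-\mu)} .
$$

We use the numbering of the arXiv version of [1]. That paper has four theorems. We take this as the main one, since it alone gives an explicit bound for all $n,r,\lambda$. The appendix treats the other three.

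**Previous work.** The general method gives each word a mass equal to the reciprocal of the size of the smallest ball containing it. This is the *local degree bound* of Kulkarni and Kiyavash [2], formulated for arbitrary channels by Fazeli, Vardy and Yaakobi [3] and by Cullina and Kiyavash [4]. To apply it, one must compare the sizes of different balls, and the general theory does not do this. For the asymmetric Lee distance, the only comparison I know of is the enumerative one in [1].

**What is new.**

1. A single injection replaces all four results on ball sizes in [1]. The resulting proof of Theorem 1 cites nothing and computes no volume (Section 2).
2. The injection proves that $V$ is nondecreasing. The argument for this in [1] is invalid when $r\ge2+2\lambda$ (Section 3).
3. The same proof gives a family of bounds that implies all three closed-form sphere-packing bounds of [1], and sometimes strictly improves Theorem 1 (Section 4).
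4. Theorem 11 of [1] is false as printed. The appendix gives a counterexample and proves a corrected version.

The final double count below is the local degree argument of [2–4], and I claim no novelty for it.

## 2. Proof of Theorem 1

Adding $01$ or $10$ to a letter switches it between pure and mixed, and always costs $1+\lambda$. Adding $11$ to a letter $a$ preserves its type and costs $\kappa(a)$, where $\kappa(a)=\lambda$ if $a$ is mixed and $\kappa(a)=2+2\lambda$ if $a$ is pure. So for all $x,e\in\Sigma^n$,
$$
d(x,x+e)=(1+\lambda)\,w(e)+\sum_{j:\;e_j=11}\kappa(x_j). \tag{1}
$$

**Translate.** Suppose $w(x)\le w(x')$. Permuting the coordinates of $x'$ does not change $|B(x')|$, so we may assume that $x'$ is mixed wherever $x$ is. Then (1) gives $d(x',x'+e)\le d(x,x+e)$ for every $e$. Hence $x+e\mapsto x'+e$ injects $B(x)$ into $B(x')$. Thus $w(x)\le w(x')$ implies $|B(x)|\le|B(x')|$, which shows both that $V$ is well defined and that it is nondecreasing.

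**Count.** Let $C$ have minimum distance at least $2r+1$, so that the balls $B(c)$, $c\in C$, are disjoint. If $y=c+e\in B(c)$, then $w(e)\le\mu$ by (1). Hence $w(y)-\mu\le w(c)$, and so $V(w(y)-\mu)\le|B(c)|$. Therefore
$$
|C|=\sum_{c\in C}\ \sum_{y\in B(c)}\frac1{|B(c)|}
\ \le\ \sum_{y\in\Sigma^n}\frac1{V(w(y)-\mu)}
\ =\ 2^n\sum_{i=0}^n\frac{\binom ni}{V(i-\mu)} .\qquad\blacksquare
$$

**Remarks.** The inequality $V(w(y)-\mu)\le|B(c)|$ for $y\in B(c)$ holds for every word $c$. So the masses $1/V(w(y)-\mu)$ total at least $1$ on every ball, which is the linear programming feasibility statement in [1]. Also, $\lambda$ is an integer in [1], whereas here it is any positive real.

## 3. Comparison with the earlier proof

| Step in [1] | Here |
|---|---|
| Lemma 1: the ball size depends only on the weight | The translation |
| Lemma 2 and Corollary 3: enumeration of spheres and balls | Not needed |
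| Corollary 4: monotonicity, from ratios of binomial coefficients | The same translation |
| Lemma 5: hypergraph matchings and duality, quoted from [2] | Disjointness of balls |
| Theorem 6, based on [3], and the description of a group and its orbits | Not needed |
| Feasibility of the chosen masses | The double count |

Quoting the local degree bound would shorten the last three rows of the earlier proof. It would leave the first three, where the difficulty specific to this metric lies. In those steps, [1] derives
$$
V(w)=\sum_{(2k+\ell)(1+\lambda)+\lambda m\le r}\binom wm\binom{n-w}k\binom{n-k-m}{\ell}2^\ell . \tag{2}
$$
In terms of (1), this counts the patterns $e$ that have $11$ at $m$ mixed and $k$ pure positions of the centre, and $01$ or $10$ at $\ell$ other positions.

The proof of [1, Corollary 4] then argues that each summand of (2) is nondecreasing in $w$. However, in the summand for $w-1$ it writes $\binom{n-w-1}{k}$ where $\binom{n-w+1}{k}$ is required. The termwise claim is false whenever $r\ge2+2\lambda$: the summand with $(k,\ell,m)=(1,0,0)$ equals $n-w$.

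A correct proof from (2) must therefore offset losses in some summands against gains in others. The translation does this automatically. When a letter of the centre becomes mixed, an entry $11$ of $e$ at that position simply becomes cheaper.

## 4. A stronger bound from the same proof

For an integer $0\le s\le\mu$, define the truncated ball
$$
B_s(x)=\{x+e\in B(x): w(e)\le s\}.
$$

**Theorem 2.** *The size of $B_s(x)$ is a nondecreasing function $V_s$ of $w(x)$. With $V_s(i)=V_s(0)$ for $i<0$,*
$$
A_\lambda(n,2r+1)\le U_s:=2^n\sum_{i=0}^n\frac{\binom ni}{V_s(i-s)} .
$$

*Proof.* The injection $x+e\mapsto x'+e$ leaves $e$ unchanged, so it maps $B_s(x)$ into $B_s(x')$. Now repeat Section 2 with $B_s,V_s,s$ in place of $B,V,\mu$. ∎

The case $s=\mu$ is Theorem 1. For $s=0$, counting only the patterns that add $11$ at mixed positions gives
$$
A_\lambda(n,2r+1)\le U_0\le 2^n\sum_{i=0}^n\frac{\binom ni}{\sum_{j=0}^{\lfloor r/\lambda\rfloor}\binom ij}. \tag{3}
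$$
This is [1, Proposition 9]. When $r=\lambda$, the right side equals $2^n(2^{n+1}-1)/(n+1)$, the bound of [1, Proposition 8].

**Proposition 3.** *For $\lambda=1$ and fixed $r\ge4$, we have $U_1<U_\mu$ for all large $n$.*

*Proof.* Implied constants depend only on $r$. By (1), a pattern $e$ of cost at most $r$ has at most $r-w(e)$ nonzero entries. So every ball has $O(n^r)$ elements, and $O(n^{r-2})$ of them have $w(e)\ge2$. Let $n/4\le i\le n$. Since $\mu\ge2$,
$$
V_\mu(i-\mu)\le V_\mu(i-2)=V_1(i-2)+O(n^{r-2}).
$$

Take a centre of weight $i-2$ and make one more letter mixed. All previously allowed patterns remain allowed. At least $\binom{i-2}{r-1}$ new ones appear, namely those with $11$ at that position and at $r-1$ other mixed positions, and $00$ elsewhere. Hence $V_1(i-1)-V_\mu(i-\mu)=\Omega(n^{r-1})$, and
$$
\frac1{V_\mu(i-\mu)}-\frac1{V_1(i-1)}=\Omega(n^{-r-1}).
$$
Words of weight below $n/4$ form an exponentially small fraction of $\Sigma^n$, and each contributes at most $1$ to $U_1$. Thus $U_\mu-U_1=\Omega(4^nn^{-r-1})$, which is positive. ∎

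The gain proved here is of lower order than the bound itself.

## Appendix. The other theorems of [1] and its general lower bound

Nothing above depends on this appendix. The arguments in A.1 and A.3 are standard and are included for completeness.

### A.1. The reduced linear program ([1, Theorem 6])

Let $\tau^*$ be the least total mass of a function $f:\Sigma^n\to\mathbb R_{\ge0}$ that has mass at least $1$ on every ball. Let $H$ be a group of permutations of $\Sigma^n$ with $hB(x)=B(hx)$ for all $h,x$. Denote its orbits by $O_i$, and put $K_{ij}=|B(x)\cap O_j|$ for any $x\in O_i$. Then
$$
A_\lambda(n,2r+1)\le\tau^*=\min\Big\{\sum_j|O_j|\,v_j:\ v\ge0,\ Kv\ge\mathbf 1\Big\}. \tag{4}
$$

*Proof* (as in [2, 3]). Summing $f$ over the disjoint balls of a code gives the inequality. Averaging $f$ over $H$ preserves both its total mass and the constraints. So we may take $f$ to have a constant value $v_j$ on each $O_j$, and the constraints then read $Kv\ge\mathbf 1$. ∎

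Coordinate permutations and the addition of $11$ in one coordinate are isometries. The orbits of the group they generate are the weight classes. We use this group in A.2.

### A.2. The matrix bound ([1, Theorem 11])

Let $\lambda=1$. For $0\le i,j\le n$, define
$$
M_{ii}=K_{ii},\qquad M_{ij}=\min\Big\{K_{ij},\ \frac{K_{ii}-1}{r}\Big\}\quad(i\ne j). \tag{5}
$$
Theorem 11 of [1] asserts, for all positive integers $n$ and $r$, that
$$
A_1(n,2r+1)\le S:=\sum_iN_iv_i,\qquad\text{where } v=M^{-1}\mathbf 1 .
$$

**Counterexample.** Take $n=7$ and $r=35$. The space has diameter $28$, so $A_1(7,71)=1$ and $K_{ij}=N_j$. The $N_i$ are $128,\,896,\,2688,\,4480$, each occurring twice. Since $N_i\le35N_j$, we have $M_{ij}=(N_i-1)/35$ for $i\ne j$. Thus $M$ is strictly diagonally dominant, and so invertible. With $W=\sum_iv_i$, the system $Mv=\mathbf 1$ reads
$$
(34N_i+1)v_i+(N_i-1)W=35\qquad(0\le i\le7). \tag{6}
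$$
Dividing by $34N_i+1$ and summing gives
$$
W\Big(1+\sum_i\frac{N_i-1}{34N_i+1}\Big)=70\Big(\frac1{4353}+\frac1{30465}+\frac1{91393}+\frac1{152321}\Big)>0.0195 .
$$
The bracket on the left is less than $1+8/34<5/4$, so $W>0.0156$. Summing (6) directly now gives $34S=280-16377\,W<25$. Hence $S<1=A_1(7,71)$.

The proof in [1] uses $M_{ii}$ in a denominator where $M_{jj}$ is required. Changing one index in (5) repairs the statement.

**Proposition 4.** *Replace $(K_{ii}-1)/r$ by $(K_{jj}-1)/r$ in (5). Then $M$ is invertible and $A_1(n,2r+1)\le S$.*

*Proof.* Put $E_{ii}=0$ and $E_{ij}=M_{ij}/K_{jj}$ for $i\ne j$. These entries lie in $[0,1/r)$ and vanish when $|i-j|>r/2$. So every row sum of $E$ is less than $1$.

The map $u\mapsto\mathbf 1-Eu$ is therefore a contraction of $\mathbb R^{n+1}$ in the maximum norm, and it preserves $[0,1]^{n+1}$. Its unique fixed point is thus nonnegative. Under the substitution $u_j=K_{jj}v_j$, the fixed point equation becomes $Mv=\mathbf 1$. So $M$ is invertible, $v\ge0$, and $Kv\ge Mv=\mathbf 1$. Apply (4). ∎

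This reproves the needed case of Kaykobad's positivity criterion [5], which [1] quotes.

### A.3. The Delsarte-like inequalities ([1, Theorem 13])

Let $\phi$ send $00,01,10,11$ to $0,1,9,5\in\mathbb Z_{10}$, acting on words coordinatewise, and let $\zeta=e^{-2\pi\sqrt{-1}/10}$. The theorem says that the transformed complete distance enumerator of a code $C$, which is the left side below, has nonnegative coefficients in $z_0,\dots,z_9$. As in Delsarte's argument [6], it suffices to expand the product:
$$
\frac1{|C|}\sum_{x,y\in C}\ \prod_{j=1}^n\ \sum_{a\in\mathbb Z_{10}}z_a\,\zeta^{a(\phi(x_j)-\phi(y_j))}
=\frac1{|C|}\sum_{u\in\mathbb Z_{10}^n}z_{u_1}\cdots z_{u_n}\Big|\sum_{x\in C}\zeta^{u\cdot\phi(x)}\Big|^2 .\qquad\blacksquare
$$

### A.4. The lower bound (following [1, Lemma 20])

**Proposition 5.** *For every prime power $Q>n$,*
$$
A_1(n,2r+1)\ge\frac{4^n}{(2r+1)\,Q^r}.
$$

In [1], this is deduced from a decoding theorem for Lee-metric codes, for $Q=n+1$ of characteristic greater than $2r+1$. Together with (3), it is the concluding two-sided estimate of that paper. The classical polynomial construction of $\ell_1$-codes (see [7, 8]) gives it directly, in every characteristic.

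*Proof.* Identify $00,01,10,11$ with the integers $0,1,2,3$. Then $\sum_j|x_j-y_j|\le d(x,y)$. Choose distinct nonzero $\alpha_1,\dots,\alpha_n\in\mathbb F_Q$, and give the word $x$ the colour
$$
\Big(\sum_jx_j \bmod (2r+1),\quad \prod_j(1-\alpha_jt)^{x_j}\bmod t^{r+1}\Big).
$$
The product has constant term $1$, so there are at most $(2r+1)Q^r$ colours.

Suppose $x$ and $y$ have the same colour and $d(x,y)\le2r$. The first component forces $\sum_j(x_j-y_j)=0$. Cancelling common factors, which are units modulo $t^{r+1}$, in the second component gives
$$
\prod_{j:\,x_j>y_j}(1-\alpha_jt)^{x_j-y_j}\equiv\prod_{j:\,y_j>x_j}(1-\alpha_jt)^{y_j-x_j}\pmod{t^{r+1}} .
$$
Both sides have degree $\frac12\sum_j|x_j-y_j|\le r$, so they are equal. They are also coprime, so both equal $1$ and $x=y$. A largest colour class is therefore the required code. ∎
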